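\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mult}{\mathfrak{m}}
\newcommand{\mt}{\otimes_M}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\co}[2]{[\,#1\mid #2\,]}
\DeclareMathOperator{\onb}{onb}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
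\newtheorem{remark}[subsubsection]{Remark}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\title{A short proof of equivariant Tannaka-Krein reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rollier showed that a suitable unitary $2$-category of finite type Hilbert bimodules over a direct sum of matrix algebras $M$ is the equivariant corepresentation category of an algebraic quantum group acting on $M$. We give a short proof of this theorem. It rests on one explicit linear bijection, between the matrix coefficients of the irreducible objects and the finitely supported matrices over the algebra of the quantum group. Positivity and invariance of the Haar functional, as well as fullness of the reconstruction functor, are read off from this bijection. No standard solutions of the conjugate equations are needed, and the modular data of the Haar functional are never computed. The proof also decomposes equivariant corepresentations on arbitrary Hilbert bimodules.
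\end{abstract}

\section{Introduction}

A quantum group of symmetries is often easier to describe through its intertwiners than through its algebra of functions. For compact quantum groups, the passage from the first description to the second is Woronowicz's Tannaka-Krein theorem \cite{Wor88}. A non-compact quantum group may have very few finite dimensional corepresentations, and a substitute is needed. If it acts properly on a discrete space, one can use equivariant bimodules over that space. These may be infinite dimensional, but under a local finiteness condition they still have conjugates.

Rollier and Vaes \cite{RV24} used such bimodules to construct the Haar functionals on the quantum automorphism group of a connected locally finite graph, which is an algebraic quantum group in the sense of Van Daele \cite{VD98,KVD97}. Rollier then proved the following general theorem \cite[Theorem 3.0.1]{Rol24}, and later a converse \cite{Rol25}. In the statement, $M$ is a direct sum of matrix algebras, $M_0$ is its finitely supported part, $\mult$ is its multiplication, and $\partial$ is a delta-form, the analogue of the counting measure. Roughly, a bimodule is covered by a category if it is a direct sum of objects, and a map is covered if its components are morphisms.

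\begin{mainthm}
Let $\CC$ be a concrete unitary $2$-category of finite type Hilbert-$M$-bimodules which covers $L^2(M^2)$ and the maps $\mult$ and $\id\otimes\partial\otimes\id$. Then there are an algebraic quantum group $\GG=(\A,\Delta)$ and a $\partial$-preserving right coaction $\alpha:M_0\to\mathcal M(M_0\otimes\A)$ such that $\CC$ is equivalent to the category $\CC(M\curvearrowleft\GG)$ of finite type unitary $\alpha$-equivariant corepresentations.
\end{mainthm}

If there are infinitely many $0$-cells, the same convention on supports must be used in both categories. Remark \ref{rem:support} explains why, and we prove the theorem for either convention.

The only earlier proof we know of is the one in \cite{Rol24}. It first studies standard solutions of the conjugate equations inside $L^2(M^2)$, and extracts a modular element from them. It then builds an auxiliary $*$-algebra $\mathcal B$, modelled on the partial compact quantum groups of \cite{DCT15}, with a positive functional and a modular automorphism. Next, $\A$ is identified with a corner of $\mathcal B$, and its modular data are computed. These data are finally used in a weighted averaging procedure for bounded bimodular operators, which gives the equivalence of categories.

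We avoid most of this, as follows. The space $\UU=\bigoplus_K\overline K\otimes K$ of coefficients of the irreducible objects is a (usually degenerate) algebra for the ordinary tensor product. We let $\A$ be its quotient by $\{c\mid\UU c\,\UU=0\}$. Nondegenerate homomorphisms descend to this quotient automatically, so there are no relations to check. Write $u_{\xi,\eta}\in\A$ for the class of $\overline\xi\otimes\eta$, and let $B$ be an orthonormal basis of $M_0$. The main observation, proposition \ref{prop:PW}, is that
\[
\Psi:\bigoplus_K\overline K\otimes K\to\Mat_B(\A):\quad\overline\xi\otimes\eta\mapsto\big(u_{\xi,\,x^*\eta y}\big)_{x,y\in B}
\]
is a linear bijection. This takes two short computations, and it has three consequences.
\begin{enumerate}
\item Projection onto the trivial objects defines a functional on $\Mat_B(\A)$. It is positive by Schur orthogonality.
\item The functional is left invariant, because $\Psi$ does not touch the variable $\xi$.
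\item Every bimodular intertwiner between irreducible objects, bounded or not, is a morphism of $\CC$, because $\Psi$ is injective.
\end{enumerate}
Since the third point allows unbounded maps, essential surjectivity requires no estimates. We average a rank one operator without regard for the bimodule structure, and only afterwards make the result bimodular.

The quantum group we obtain is Rollier's (remark \ref{rem:same}). The algebra $\UU$ and the formulas for the involution, the comultiplication, the action and the Haar functional are taken from \cite{Rol24}, which builds on \cite{RV24}. On one diagonal entry, $\Psi^{-1}$ is the corner embedding $\Theta_e$ of those papers, and our orthogonality relation is the counterpart of theirs for $\mathcal B$. Obtaining the antipode by inverting corepresentations is a standard Tannakian device, see \cite{JS91}, and averaging rank one operators is standard for compact quantum groups, see \cite{NT13}. Our contribution is the description of $\A$ above, the use of the whole bijection $\Psi$, and the resulting arguments. No result of \cite{Rol24,RV24,Rol25} is used. We do not rederive the explicit modular data found in \cite{Rol24}, which are not part of the theorem.

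Section \ref{sc:prelim} collects definitions, together with the three general facts on algebraic quantum groups that we quote. Section \ref{sc:main} contains the proof.

\section{Preliminaries}\label{sc:prelim}

Inner products are linear in the first variable. Tensor products are algebraic, except between Hilbert spaces.

\subsection{Discrete quantum spaces and their bimodules}

Fix $M=\ell^\infty\bigoplus_{i\in I}M_i$, where $M_i=\mathbb C^{d_i\times d_i}$ has unit $1_i$, and let $M_0$ be the algebraic direct sum. Fix a \emph{delta-form} $\partial$ on $M_0$. This means that $\partial(x)=d_i\Tr(x\sigma_i)$ for $x\in M_i$, with $\sigma_i\in M_i$ positive invertible and $\Tr(\sigma_i^{-1})=d_i$. Put $\mu^t(x)=\sigma_i^{-t}x\sigma_i^t$ and $\mu=\mu^1$, so that $\partial(xy)=\partial(\mu(y)x)$.

We write $L$ for $M_0$ with the inner product $\langle x,y\rangle=\partial(y^*x)$, and $L^2(M^n)$ for the completion of $L^{\otimes n}$. Choose matrix units in which every $\sigma_i$ is diagonal. Then $B=\{d_i^{-1/2}E^i_{k,l}\sigma_i^{-1/2}\}$ is an orthonormal basis of $L$, and $\mu(x)=q_xx$ with $q_x>0$ for $x\in B$. Sums over $x$ or $y$ always run over $B$. For $w\in L$ we have
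\begin{equation}\label{eq:basis}
\sum_x\partial(x^*w)x=\sum_x\partial(wx)x^*=\sum_xxx^*w=w,\qquad\sum_xwx\otimes x^*=\sum_xx\otimes x^*w.
\end{equation}
Here $\sum_xxx^*w=w$ expresses that $\Tr(\sigma_i^{-1})=d_i$, and the other identities are expansions in the basis $B$.

The letter $z$ is reserved for central projections of $M_0$. A statement holds \emph{for large $z$} if it holds for all $z$ above some $z_0$, which may depend on the other elements in the statement.

A \emph{Hilbert-$M$-bimodule} is a Hilbert space $\HH$ with a normal unital $*$-representation $\lambda$ of $M$ and a commuting normal unital $*$-antirepresentation $\rho$. It is of \emph{finite type} if all $\lambda(1_i)$ and $\rho(1_i)$ have finite rank. It is convenient to twist the right action, and to write
\[
x\xi y:=\lambda(x)\rho(\mu^{1/2}(y))\xi\qquad(x,y\in M_0).
\]
The adjoint of $\xi\mapsto\xi y$ is then $\xi\mapsto\xi\mu(y)^*$. In this notation, the usual bimodule structure of $L^2(M^n)$ is plain multiplication on the two outer legs.

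The \emph{algebraic part} of $\HH$ is $\HH_0=M_0\HH M_0$. By a \emph{bimodule} we mean an $M_0$-subbimodule $H$ of some $\HH_0$, with its inner product. It is the algebraic orthogonal direct sum of its \emph{blocks} $1_iH1_j$. By \eqref{eq:basis}, the maps $\phi_L:L\otimes H\to H:w\otimes\xi\mapsto w\xi$ and $\phi_R:H\otimes L\to H:\xi\otimes w\mapsto\xi w$ have adjoints
\begin{equation}\label{eq:phi}
\phi_L^*\xi=\sum_xx\otimes x^*\xi,\qquad\phi_R^*\xi=\sum_y\xi y\otimes y^*,
\end{equation}
and $\phi_L\phi_L^*=\phi_R\phi_R^*=\id$. In particular they are bounded. For $H=L$, both equal the multiplication $\mult$.

For bimodules $H$ and $K$, we let $M_0$ act on the outer legs of $H\otimes K$, and put
\begin{equation}\label{eq:P}
\xi\mt\eta:=P(\xi\otimes\eta):=\sum_y\xi y\otimes y^*\eta .
\end{equation}
The map $P=(1\otimes\phi_L)(\phi_R^*\otimes1)=(\phi_R\otimes1)(1\otimes\phi_L^*)$ is self-adjoint. By \eqref{eq:basis}, it vanishes on the vectors $\xi w\otimes\eta-\xi\otimes w\eta$ and is the identity modulo their span. So $P$ is the projection onto their orthogonal complement. This complement is the \emph{relative tensor product} $H\mt K$, whose completion is denoted $H\otimes_{(M,\partial)}K$ in \cite{Rol24}. For bimodular maps, $T\mt T'$ is the restriction of $T\otimes T'$. Since $\phi_L^*\phi_L=P$ and $\phi_R^*\phi_R=P$, the maps $\phi_L,\phi_R$ restrict to unitaries $L\mt H\cong H\cong H\mt L$, the \emph{unit constraints}.

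\subsection{Categories and coverings}

We identify a finite type Hilbert-$M$-bimodule with its algebraic part.

\begin{definition}\label{def:cat}
A \emph{concrete unitary $2$-category} $\CC$ of finite type Hilbert-$M$-bimodules is a linear category of such bimodules and bounded bimodular maps with the following properties.
\begin{enumerate}
\item It is closed under adjoints, finite direct sums, subobjects\footnote{Closure under subobjects is used tacitly in \cite{Rol24}, where objects are decomposed into irreducibles. It is necessary for the theorem, since categories of corepresentations have this property.} and $\mt$, with the natural associativity isomorphisms.
\item There is a partition $(I_\omega)_{\omega\in\EE}$ of $I$ into \emph{$0$-cells}, with central projections $p_\omega\in M$, such that each $L_\omega=p_\omega L$ is an irreducible object. Every object $H$ is \emph{finitely supported}: $p_\omega H=0=Hp_\omega$ for all but finitely many $\omega$. The unit constraints are morphisms. Here and below, $L$ stands for a sufficiently large finite sum of the $L_\omega$ when it is used as an object.
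\item Every object $H$ has a \emph{conjugate} $(H^\vee,s,t)$. This is an object $H^\vee$ with morphisms $s:L\to H\mt H^\vee$ and $t:L\to H^\vee\mt H$ such that
\begin{equation}\label{eq:conj}
\phi_L(s^*\mt1)(1\mt t)\phi_R^*=\id_H,\qquad\phi_L(t^*\mt1)(1\mt s)\phi_R^*=\id_{H^\vee}.
\end{equation}
\end{enumerate}
\end{definition}

Fix a set $\irr$ of representatives of the irreducible objects, containing all $L_\omega$. The following facts are standard, compare \cite{LR97}.

\begin{lemma}\label{lem:ss}
Every object is a finite orthogonal direct sum of irreducible ones. Let $K,K'\in\irr$, and let $(K'^\vee,s,t)$ be a conjugate of $K'$.
\begin{enumerate}
\item There is an $\omega\in\EE$ with $K=p_\omega K$, and then $1_iK\ne0$ for all $i\in I_\omega$.
\item The space $\Mor(L,K\mt K'^\vee)$ is zero if $K\ne K'$, and is spanned by $s$ if $K=K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $T\in\End(H)$ vanishes on $1_iH$ for some $i\in I_\omega$. The restriction of $(T\mt1)s_H$ to the irreducible object $L_\omega$ is a multiple of an isometry. It kills $1_i$, so it is zero. By \eqref{eq:conj}, $T$ vanishes on $p_\omega H$. Hence $\End(H)$ acts faithfully on the finite dimensional space $zH$ for large $z$, and $H$ decomposes into irreducibles. Left multiplication by $p_\omega$ is a morphism because the unit constraints are, and taking $T=\id_K$ above gives point 1. By \eqref{eq:conj}, the map $T\mapsto(T\mt1)s$ is a bijection $\Mor(K',K)\to\Mor(L,K\mt K'^\vee)$, which gives point 2.
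\end{proof}

\begin{definition}\label{def:cover}
A \emph{covered bimodule} is a bimodule $H$ with bimodular isometries $\iota_n:K_n\to H$ from objects of $\CC$, such that $H$ is the algebraic orthogonal direct sum of their ranges. We then also say that $\CC$ covers the completion of $H$. A linear map $T$ between covered bimodules, or between their completions, is \emph{covered} if all its components $\iota_m'^*T\iota_n$ are morphisms of $\CC$.
\end{definition}

Refining a covering does not change the covered maps, so we may take all $K_n$ in $\irr$. A covered map $H\to H'$ is then a matrix of scalars. Its columns are finitely supported, because every vector of $H'$ has finitely many components. Hence covered maps between covered bimodules are closed under composition, and under adjoints when these exist. Covered bimodules and maps are also closed under $\mt$.

The blocks $M_i\otimes M_j$ of $L^2(M^2)$ are finite dimensional, so a covering of $L^2(M^2)$ is the same as a covering of $F:=L\otimes L$. As in \cite[Section 3]{Rol24}, the bimodule $L^{\otimes3}\cong F\mt F$ then carries the induced covering.

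For a covered bimodule $H$, we write $\onb(H)$ for an orthonormal basis which spans $H$ algebraically and whose vectors each lie in one block. Sums over $e$ or $f$ run over such a basis.

\subsection{Algebraic quantum groups and equivariant corepresentations}

An \emph{algebraic quantum group} $\GG=(\A,\Delta)$ consists of a $*$-algebra $\A$ with nondegenerate product and a nondegenerate coassociative $*$-homomorphism $\Delta:\A\to\mathcal M(\A\otimes\A)$, subject to two conditions \cite[Definitions 1.1 and 1.2]{KVD97}. First, the maps $a\otimes b\mapsto\Delta(a)(1\otimes b)$ and $a\otimes b\mapsto\Delta(a)(b\otimes1)$ are bijections of $\A\otimes\A$, so that $(\A,\Delta)$ is a multiplier Hopf $*$-algebra \cite{VD94}. Second, there is a nonzero positive functional $\varphi$ which is left invariant: $(\id\otimes\varphi)(\Delta(a)(b\otimes1))=\varphi(a)b$.

We quote the following from \cite{VD98,KVD97}, see \cite{KV03} for the von Neumann algebraic setting. These facts are used only after $\varphi$ has been constructed.
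\begin{itemize}
\item[(Q1)] $\A$ acts faithfully by bounded operators on the GNS space $L^2(\GG)\supset\A$ of $\varphi$. It generates a locally compact quantum group $L^\infty(\GG)$ whose normal comultiplication extends $\Delta$.
\item[(Q2)] $\A$ has local units, and an automorphism $\varsigma$ with $\varphi(ab)=\varphi(b\varsigma(a))$.
\item[(Q3)] Elements of $\A$ are analytic for the scaling group $\tau$. On $\A$, the antipode satisfies $S=R\tau_{-i/2}$ and $S^2=\tau_{-i}$, where $R$ is the unitary antipode.
\end{itemize}
By (Q2), the functionals $\varphi(\,\cdot\,a)$ with $a\in\A$ are exactly the vector functionals $\varphi(c^*\cdot b)$ with $b,c\in\A$. So they extend normally to $L^\infty(\GG)$ and separate its points. By (Q3), for $a\in\A$ and $q>0$,
\begin{equation}\label{eq:R}
S^2(a)=qa\quad\Longrightarrow\quad S(a)=q^{1/2}R(a).
\end{equation}
Indeed, the entire function $v\mapsto q^{-iv}\tau_v(a)$ has period $i$ and is bounded on horizontal strips, so it is constant. This argument also appears in \cite[Lemma 3.4]{Rol25}.

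\begin{definition}\label{def:equiv}
Let $\alpha:M\to M\ovt L^\infty(\GG)$ be a right coaction and $\HH$ a Hilbert-$M$-bimodule. A unitary corepresentation on $\HH$ is a unitary $X\in B(\HH)\ovt L^\infty(\GG)$ with $(\id\otimes\Delta)X=X_{12}X_{13}$. It is \emph{$\alpha$-equivariant} if\footnote{This is the notion of \cite{DCDR24} and \cite[Definition 4.1]{Rol25}, and it is what is verified in \cite[Proposition 3.4.1]{Rol24}. The second identity is misprinted in \cite[Definition 2.2.2]{Rol24}.} for all $w\in M$,
\begin{equation}\label{eq:equiv}
X(\lambda(w)\otimes1)X^*=(\lambda\otimes\id)\alpha(w),\qquad X^*(\rho(w)\otimes1)X=(\rho\otimes R)\alpha(w).
\end{equation}
The category $\CC(M\curvearrowleft\GG)$ has as objects the unitary $\alpha$-equivariant corepresentations on finitely supported Hilbert-$M$-bimodules of finite type (see remark \ref{rem:support}). Its morphisms are the bounded bimodular intertwiners.
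\end{definition}

\section{The reconstruction theorem}\label{sc:main}

Here is the detailed form of the theorem.

\begin{theorem}\label{thm:main}
Let $\CC$ be a concrete unitary $2$-category of finite type Hilbert-$M$-bimodules. Suppose that $\CC$ covers $L^2(M^2)$, as well as the maps $\mult:L^{\otimes2}\to L$ and $\id\otimes\partial\otimes\id:L^{\otimes3}\to L^{\otimes2}$. Then there are an algebraic quantum group $\GG=(\A,\Delta)$ and a $\partial$-preserving right coaction $\alpha:M_0\to\mathcal M(M_0\otimes\A)$ with the following properties.
\begin{enumerate}
\item Every covered bimodule $H$, in particular every object, carries on its completion a unitary $\alpha$-equivariant corepresentation $U_H$. Moreover, $U_{H\mt K}$ is the restriction of $(U_H)_{13}(U_K)_{23}$.
\item A bounded bimodular map intertwines $U_H$ and $U_K$ if and only if it is covered. For objects $H,K$, these intertwiners thus form $\Mor(H,K)$, and $U_H$ is irreducible as an equivariant corepresentation when $H$ is irreducible.
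\item Every unitary $\alpha$-equivariant corepresentation on a Hilbert-$M$-bimodule $\HH$ is equivalent, through a bimodular unitary, to a direct sum of corepresentations $U_K$ with $K\in\irr$. If $\HH$ is of finite type and finitely supported, the sum is finite.
\end{enumerate}
Hence $H\mapsto U_H$ is a unitary monoidal equivalence $\CC\simeq\CC(M\curvearrowleft\GG)$.
\end{theorem}

\begin{remark}\label{rem:support}
In \cite{Rol24}, finite support is required of the objects of $\CC$, but is not mentioned for corepresentations. This makes no difference when $\EE$ is finite. When $\EE$ is infinite, the same convention is needed on both sides, however $\GG$ is constructed: $\bigoplus_\omega U_{L_\omega}$ lives on the finite type bimodule $L^2(M)$, which is not finitely supported. The theorem handles both conventions. If finite support is dropped, points 1--3 identify the category of all finite type equivariant corepresentations with that of the finite type covered bimodules and bounded covered maps.
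\end{remark}

From now on we fix $\CC$ as in the theorem, together with the covering of $F=L\otimes L$.

\subsection{Ordinary tensor products and conjugates}

The covering hypotheses enter only through the following lemma.

\begin{lemma}\label{lem:tensor}
For covered bimodules $H$ and $K$, the bimodule $H\otimes K$ has a natural covering. The identification $(H\otimes K)\otimes N=H\otimes(K\otimes N)$ and tensor products of covered maps are covered. So are the maps
\[
P:H\otimes K\to H\mt K,\qquad\phi_L:L\otimes H\to H,\qquad\phi_R:H\otimes L\to H,
\]
and $\id\otimes\partial\otimes\id:H\otimes L\otimes K\to H\otimes K$.
\end{lemma}
\begin{proof}
We transport the covering of $H\mt F\mt K=(H\mt L)\otimes(L\mt K)$ along the unitary $\phi_R\otimes\phi_L$. It sends $\xi\mt(w\otimes w')\mt\eta$ to $\xi w\otimes w'\eta$. Both bracketings of a triple product get their covering from $H\mt F\mt K\mt F\mt N$, and $T\otimes T'$ corresponds to $T\mt\id_F\mt T'$. Up to unit constraints, $P$ corresponds to $\id_H\mt\mult\mt\id_K$, and the last map corresponds to $\id_H\mt(\id\otimes\partial\otimes\id)\mt\id_K$. Finally, $\phi_L$ and $\phi_R$ are $P$ followed by a unit constraint.
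\end{proof}

Let $H$ be an object with any conjugate $(H^\vee,s,t)$. Define antilinear maps $\sharp,\flat:H\to H^\vee$ by
\begin{equation}\label{eq:sharp}
\langle\theta,\xi^\sharp\rangle=\partial\big(s^*(\xi\mt\theta)\big),\qquad\langle\theta,\xi^\flat\rangle=\partial\big(t^*(\theta\mt\xi)\big)\qquad(\theta\in H^\vee).
\end{equation}
If $\xi\in1_iH1_j$, both functionals of $\theta$ are supported on the finite dimensional block $1_jH^\vee1_i$. So $\xi^\sharp$ and $\xi^\flat$ exist and lie in that block. We define $\sharp,\flat:H^\vee\to H$ in the same way, using the conjugate $(H,t,s)$ of $H^\vee$.

\begin{lemma}\label{lem:conj}
The following hold for $\xi,\eta\in H$ and $w,w'\in M_0$.
\begin{enumerate}
\item $s(z)=\sum_{e\in\onb(zH)}e\otimes e^\sharp$ and $t(z)=\sum_{e\in\onb(Hz)}e^\flat\otimes e$.
\item $(w\xi w')^\sharp=w'^*\xi^\sharp w^*$.
\item $\langle\eta^\flat,\xi^\sharp\rangle=\langle\xi,\eta\rangle$ and $\xi^{\sharp\sharp}=\xi^{\flat\flat}=\xi$. In particular, $(e^\sharp)$ and $(e^\flat)$ are dual bases of $H^\vee$, block by block.
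\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 restates \eqref{eq:sharp}, since $\langle w,z\rangle=\partial(zw)$. For point 2, we use that $s^*$ is bimodular and that $\partial(w\,\cdot\,)=\partial(\,\cdot\,\mu^{-1}(w))$. This gives
\[
\langle\theta,(w\xi w')^\sharp\rangle=\partial\big(s^*(\xi\mt w'\theta\mu^{-1}(w))\big)=\langle w'\theta\mu^{-1}(w),\xi^\sharp\rangle=\langle\theta,w'^*\xi^\sharp w^*\rangle .
\]
For large $z$ we have $\phi_R^*\xi=\xi\mt z$, so \eqref{eq:conj} and point 1 give $\phi_L^*\xi=\sum_{e\in\onb(Hz)}s^*(\xi\mt e^\flat)\otimes e$. Applying $\partial\otimes\id$ yields $\xi=\sum_e\langle e^\flat,\xi^\sharp\rangle e$, which is the first formula of point 3. It follows that $\langle\eta,\xi^{\sharp\sharp}\rangle=\langle\xi^\sharp,\eta^\flat\rangle=\langle\eta,\xi\rangle$ and $\langle\eta,\xi^{\flat\flat}\rangle=\langle\xi^\flat,\eta^\sharp\rangle=\langle\eta,\xi\rangle$. The same holds on $H^\vee$, so $\sharp$ and $\flat$ are bijective.
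\end{proof}

The object $L_\omega$ is its own conjugate, with $s=t=\mult^*$. In this case \eqref{eq:sharp} gives
\begin{equation}\label{eq:sharpL}
w^\sharp=w^*,\qquad w^\flat=\mu(w)^*.
\end{equation}

\subsection{The algebra $\A$ and its Peter-Weyl decomposition}

Let $\UU=\bigoplus_{K\in\irr}\overline K\otimes K$, where $\overline K$ is the conjugate vector space. For a bimodule $H$ covered by $\iota_n:K_n\to H$ with $K_n\in\irr$, and for $\xi,\eta\in H$, put
\[
\co\xi\eta=\sum_n\overline{\iota_n^*\xi}\otimes\iota_n^*\eta\in\UU .
\]
If $T:H\to H'$ is covered and has an adjoint $T^*:H'\to H$, then
\begin{equation}\label{eq:move}
\co\xi{T\eta}=\co{T^*\xi}\eta\qquad(\xi\in H',\ \eta\in H).
\end{equation}
Indeed, both sides equal $\sum_{m,n}T_{m,n}\,\overline{\iota_m'^*\xi}\otimes\iota_n^*\eta$, where $(T_{m,n})$ is the scalar matrix of $T$. In particular, $\co\xi\eta$ does not depend on the way a covering is refined.

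Define a product on $\UU$ by
\begin{equation}\label{eq:prod}
\co\xi\eta\co{\xi'}{\eta'}=\co{\xi\otimes\xi'}{\eta\otimes\eta'}
\end{equation}
for vectors in elements of $\irr$. By lemma \ref{lem:tensor}, this formula then holds for all covered bimodules, and the product is associative. The map $\co\xi\eta^\dagger=\co\eta\xi$ is an antilinear multiplicative bijection of $\UU$.

\begin{lemma}\label{lem:local}
Let $a,c\in\UU$.
\begin{enumerate}
\item Let $H$ be covered and $\eta\in H$. There is a finite dimensional subspace $V\subset H$ such that for $\xi\perp V$, the products of $\co\xi\eta$ and of $\co\eta\xi$ with $c$, in either order, are zero.
\item For $w\in L$ and large $z$, we have $a\co zwc=\partial(w)\,ac$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $c=\co{\xi'}{\eta'}$ with $\xi',\eta'\in K$.

1. Choose a finite sum $N$ of summands of $H\otimes K$ containing $\eta\otimes\eta'$, and choose $z$ with $\xi'z=\xi'$. As $N$ is of finite type, $Nz\subset V\otimes K$ for some finite dimensional $V$. If $\xi\perp V$, then $\xi\otimes\xi'=(\xi\otimes\xi')z$ is orthogonal to $N$, so $\co\xi\eta c=0$. The other order is symmetric, and the remaining two products follow by applying $\dagger$.

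2. Let $a=\co\xi\eta$ with $\xi,\eta\in H$. Choose a finite sum $N$ of summands of $H\otimes L\otimes K$ containing $\eta\otimes w\otimes\eta'$. The restriction $D:N\to H\otimes K$ of $\id\otimes\partial\otimes\id$ is covered. It has finitely many nonzero components, so it has an adjoint. Choose $z_0$ with $z_0\xi=\xi$. The finite dimensional space $z_0N$ lies in $H\otimes zL\otimes K$ for large $z$, and $\partial=\langle\,\cdot\,,z\rangle$ on $zL$. Hence
\[
\langle D\zeta,\xi\otimes\xi'\rangle=\langle\zeta,\xi\otimes z\otimes\xi'\rangle
\]
for $\zeta\in z_0N$, while both sides vanish on $(1-z_0)N$. So $D^*(\xi\otimes\xi')$ is the projection of $\xi\otimes z\otimes\xi'$ onto $N$. By \eqref{eq:move},
\[
a\co zwc=\co{D^*(\xi\otimes\xi')}{\eta\otimes w\otimes\eta'}=\partial(w)\,ac.\qedhere
\]
\end{proof}

\begin{definition}
Let $\NN$ be the ideal $\{c\in\UU\mid\UU c\,\UU=0\}$, and put $\A=\UU/\NN$. We denote the class of $\co\xi\eta$ by $u_{\xi,\eta}$.
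\end{definition}

The map $\dagger$ preserves $\NN$ and descends to $\A$. By lemma \ref{lem:local}.1, the product $\co zwc$ has a constant value $c'$ for large $z$. By lemma \ref{lem:local}.2, $\UU(c'-\partial(w)c)=0$. Arguing in the same way on the other side, and applying $\dagger$, we find that for $b\in\A$, $w\in L$ and large $z$,
\begin{equation}\label{eq:unit}
u_{z,w}\,b=b\,u_{z,w}=\partial(w)b,\qquad u_{w,z}\,b=b\,u_{w,z}=\overline{\partial(w)}b.
\end{equation}
Taking $\partial(w)=1$ shows that $\A$ has local units. In particular, its product is nondegenerate.

\begin{remark}\label{rem:same}
In \cite{Rol24}, $\A$ is defined by imposing the relations \eqref{eq:unit} on $\UU$. Modulo these relations, every $c$ equals $\co zwc\co zw$ for $\partial(w)=1$ and large $z$, so they kill $\NN$. The two quotients therefore agree.
\end{remark}

Let $\Mat_B(\A)$ be the algebra of finitely supported $B\times B$ matrices over $\A$, with matrix units $E_{x,y}$.

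\begin{proposition}\label{prop:PW}
There is a linear bijection $\Psi:\UU\to\Mat_B(\A)$ such that for every covered $H$ and all $\xi,\eta\in H$,
\[
\Psi\co\xi\eta=\sum_{x,y}E_{x,y}\otimes u_{\xi,\,x^*\eta y}.
\]
\end{proposition}
\begin{proof}
The sum is finite. We define $\Psi$ by this formula for $H\in\irr$, and it then holds in general because the $\iota_n$ are bimodular. For $c\in\UU$, the product $\co zxc\co z{y^*}$ is constant for large $z$ by lemma \ref{lem:local}.1, and it is zero if $c\in\NN$. So we may define $\Phi:\Mat_B(\A)\to\UU$ by
\[
\Phi(E_{x,y}\otimes u_{\xi,\eta})=\co{z\otimes\xi\otimes z}{x\otimes\eta\otimes y^*}\qquad\text{for large }z.
\]
By \eqref{eq:unit}, the $(x',y')$ entry of $\Psi\Phi(E_{x,y}\otimes u_{\xi,\eta})$ is
\[
u_{z,x'^*x}\,u_{\xi,\eta}\,u_{z,y^*y'}=\partial(x'^*x)\,\partial(y^*y')\,u_{\xi,\eta}=\delta_{x,x'}\delta_{y,y'}\,u_{\xi,\eta}.
\]
So $\Psi\Phi=\id$. The map $m=\phi_L(1\otimes\phi_R):L\otimes H\otimes L\to H$ is covered, and $m^*\eta=\sum_{x,y}x\otimes x^*\eta y\otimes y^*$ by \eqref{eq:phi}. By \eqref{eq:move}, for large $z$,
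\[
\Phi\Psi\co\xi\eta=\co{z\otimes\xi\otimes z}{m^*\eta}=\co{z\xi z}\eta=\co\xi\eta.\qedhere
\]
\end{proof}

\subsection{The involution, the comultiplication and the Haar functional}

For a covered bimodule $H$, lemma \ref{lem:local}.1 lets us define
\[
U_H:H\otimes\A\to H\otimes\A:\quad\eta\otimes b\mapsto\sum_ee\otimes u_{e,\eta}b .
\]
The $(\xi,\eta)$ \emph{entry} of an operator $W$ on $H\otimes\A$ is the map $b\mapsto(\langle\,\cdot\,,\xi\rangle\otimes\id)W(\eta\otimes b)$. We identify elements of $\A$ with left multiplication operators, so that $U_H$ has entries $u_{\xi,\eta}$. By \eqref{eq:move}, covered maps that have an adjoint intertwine these operators. In particular, $U_H$ is a direct sum of operators $U_K$ with $K\in\irr$. By \eqref{eq:prod},
\begin{equation}\label{eq:Utensor}
U_{H\otimes K}=(U_H)_{13}(U_K)_{23}.
\end{equation}
An identity between infinite sums holds \emph{strictly} if, after multiplication on either side by any element of the algebra, the sums become finite and the identity holds.

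\begin{proposition}\label{prop:star}
The algebra $\A$ is a $*$-algebra, with $u_{\xi,\eta}^*=u_{\xi^\flat,\eta^\sharp}$ for every object and every choice of conjugate. For every covered $H$, the operator $U_H$ is invertible, with $U_H^{-1}(\eta\otimes b)=\sum_ee\otimes u_{\eta,e}^*b$. Thus
\begin{equation}\label{eq:unitary}
\sum_eu_{\xi,e}u_{\eta,e}^*=\langle\eta,\xi\rangle1=\sum_eu_{e,\xi}^*u_{e,\eta}\qquad\text{strictly.}
\end{equation}
\end{proposition}
\begin{proof}
First let $H$ be an object with a conjugate $(H^\vee,s,t)$. By lemma \ref{lem:tensor}, $s$ and $t$ are also covered as maps into the ordinary tensor products, with adjoints $s^*P$ and $t^*P$. Using lemma \ref{lem:conj}, \eqref{eq:move} and \eqref{eq:unit}, we get for $b\in\A$ and large $z$
\begin{align*}
\sum_eu_{\xi,e}\,u_{\eta^\flat,e^\sharp}\,b&=u_{\xi\otimes\eta^\flat,\,s(z)}\,b=u_{s^*(\xi\mt\eta^\flat),\,z}\,b=\overline{\langle\eta^\flat,\xi^\sharp\rangle}\,b=\langle\eta,\xi\rangle b,\\
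\sum_eu_{e^\flat,\xi^\sharp}\,u_{e,\eta}\,b&=u_{t(z),\,\xi^\sharp\otimes\eta}\,b=u_{z,\,t^*(\xi^\sharp\mt\eta)}\,b=\langle\xi^\sharp,\eta^\flat\rangle\,b=\langle\eta,\xi\rangle b.
\end{align*}
The sums are finite by lemma \ref{lem:local}.1. So $\eta\otimes b\mapsto\sum_ee\otimes u_{\eta^\flat,e^\sharp}b$ is the inverse of $U_H$. Its $(\eta,\xi)$ entry is $u_{\xi^\flat,\eta^\sharp}$.

By taking direct sums, $U_H$ is invertible for every covered $H$, and there is one antilinear map $\kappa:\UU\to\A$ such that $\kappa\co\xi\eta$ is always the $(\eta,\xi)$ entry of $U_H^{-1}$. Inverting \eqref{eq:Utensor} shows that $\kappa$ is antimultiplicative. The first paragraph, applied to $H$ and to $H^\vee$, gives
\[
\kappa\co\xi\eta=u_{\xi^\flat,\eta^\sharp},\qquad\kappa\co{\xi^\flat}{\eta^\sharp}=u_{\xi,\eta}.
\]
Hence $\kappa$ is surjective. For $c\in\NN$ we get $\A\kappa(c)\A=\kappa(\UU c\,\UU)=0$, so $\kappa(c)=0$. Thus $\kappa$ descends to $\A$, where it is involutive by the last display. The identities \eqref{eq:unitary}, multiplied by $b$ on the right, say that $U_HU_H^{-1}=\id=U_H^{-1}U_H$. Taking adjoints gives them with $b$ on the left.
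\end{proof}

\begin{proposition}\label{prop:hopf}
The formula $\Delta(u_{\xi,\eta})=\sum_eu_{\xi,e}\otimes u_{e,\eta}$ makes $\A$ a multiplier Hopf $*$-algebra. Its antipode is $S(u_{\xi,\eta})=u_{\eta,\xi}^*$.
\end{proposition}
\begin{proof}
The sum does not depend on the basis. By lemma \ref{lem:local}.1, it becomes finite when multiplied on either side by $b\otimes1$ or by $1\otimes b$. Used for $H\in\irr$, it defines a linear map $\Delta:\UU\to\mathcal M(\A\otimes\A)$. The formula then holds for every covered $H$, so $\Delta$ is multiplicative by \eqref{eq:prod}. By \eqref{eq:unitary},
\begin{equation}\label{eq:galois}
\sum_f\Delta(\co\xi f)(1\otimes u_{\eta,f}^*b)=u_{\xi,\eta}\otimes b,\qquad\sum_f(bu_{f,\xi}^*\otimes1)\Delta(\co f\eta)=b\otimes u_{\xi,\eta}.
\end{equation}
Hence $\Delta(\UU)(\A\otimes\A)=\A\otimes\A=(\A\otimes\A)\Delta(\UU)$. For $c\in\NN$ it follows that $(\A\otimes\A)\Delta(c)(\A\otimes\A)=0$. So $\Delta$ descends to a nondegenerate homomorphism on $\A$, which is coassociative by its formula. Since $(e^\sharp)$ and $(e^\flat)$ are dual bases,
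\[
\Delta(u_{\xi,\eta}^*)=\sum_eu_{\xi^\flat,e^\sharp}\otimes u_{e^\flat,\eta^\sharp}=\Delta(u_{\xi,\eta})^*.
\]
The map $S(a)=(a^\dagger)^*$ is a linear anti-automorphism of $\A$. So the maps $a\otimes b\mapsto(\id\otimes S)((1\otimes S^{-1}b)\Delta(a))$ and $b\otimes a\mapsto(S\otimes\id)(\Delta(a)(S^{-1}b\otimes1))$ are well defined on $\A\otimes\A$. They are given by
\[
u_{\xi,\eta}\otimes b\mapsto\sum_fu_{\xi,f}\otimes u_{\eta,f}^*b,\qquad b\otimes u_{\xi,\eta}\mapsto\sum_fbu_{f,\xi}^*\otimes u_{f,\eta}.
\]
By \eqref{eq:galois} they are right inverses of $a\otimes b\mapsto\Delta(a)(1\otimes b)$ and $b\otimes a\mapsto(b\otimes1)\Delta(a)$. In each case, the other half of \eqref{eq:unitary} shows that they are left inverses as well. Taking adjoints, $a\otimes b\mapsto\Delta(a)(b\otimes1)$ is also bijective. The form of the inverses identifies $S$ as the antipode.
\end{proof}

Define a functional $h$ on $\UU$ by $h\co\xi\eta=\overline{\partial(\xi)}\,\partial(\eta)$ for $\xi,\eta\in L_\omega$, and by $h=0$ on $\overline K\otimes K$ for all other $K\in\irr$. Fix any $x_0\in B$ and put
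\[
\varphi(a)=h\big(\Psi^{-1}(E_{x_0,x_0}\otimes a)\big)\qquad(a\in\A).
\]

\begin{theorem}\label{thm:haar}
The functional $\varphi$ is positive, faithful and left invariant. Hence $\GG=(\A,\Delta)$ is an algebraic quantum group.
\end{theorem}
\begin{proof}
Let $K,K'\in\irr$, $\xi,\eta\in K$ and $\xi',\eta'\in K'$. By lemma \ref{lem:conj}.2, the $(x,x')$ entry of $\Psi\co\xi\eta\,(\Psi\co{\xi'}{\eta'})^*$ is
\[
\sum_yu_{\xi\otimes\xi'^\flat,\ x^*\eta y\otimes y^*\eta'^\sharp x'}.
\]
The sum over $y$ is the covered projection $P$ of \eqref{eq:P}. Therefore
\[
\Psi\co\xi\eta\,(\Psi\co{\xi'}{\eta'})^*=\Psi\co{\xi\mt\xi'^\flat}{\eta\mt\eta'^\sharp}.
\]
By lemma \ref{lem:ss}.2, $K\mt K'^\vee$ contains no $L_\omega$ unless $K=K'$. In that case it contains exactly one, embedded by $s/\|s\|$. Using \eqref{eq:sharp} and lemma \ref{lem:conj}.3, we obtain
\[
(h\circ\Psi^{-1})\big(\Psi\co\xi\eta\,(\Psi\co{\xi'}{\eta'})^*\big)=\delta_{K,K'}\,\|s\|^{-2}\,\langle\xi',\xi\rangle\,\langle\eta'^\sharp,\eta^\sharp\rangle .
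\]
The right hand side is a direct sum of tensor products of inner products, so it is positive definite on $\UU$. As $\Psi$ is bijective, $(h\circ\Psi^{-1})(YY^*)>0$ for every nonzero $Y\in\Mat_B(\A)$. In particular, $\varphi(aa^*)>0$ for $a\ne0$. Note that $\A\neq0$, because $\UU\ne0$.

For invariance, fix $b\in\A$ and define $\delta_b:\UU\to\A\otimes\UU$ by $\delta_b\co\xi\eta=\sum_eu_{\xi,e}b\otimes\co e\eta$. The $(x,y)$ entry of $(\id\otimes\Psi)\delta_b\co\xi\eta$ is
\[
\sum_eu_{\xi,e}b\otimes u_{e,\,x^*\eta y}=\Delta(u_{\xi,\,x^*\eta y})(b\otimes1).
\]
So $\Psi$ turns $\delta_b$ into the entrywise application of $a\mapsto\Delta(a)(b\otimes1)$, and it suffices to show that $(\id\otimes h)\delta_b=h(\,\cdot\,)b$. Both sides vanish on $\overline K\otimes K$ unless $K=L_\omega$ for some $\omega$. For $\xi,\eta\in L_\omega$ and large $z$, \eqref{eq:unit} gives
\[
\sum_eu_{\xi,e}b\;\overline{\partial(e)}\,\partial(\eta)=\partial(\eta)\,u_{\xi,z}b=\overline{\partial(\xi)}\,\partial(\eta)\,b.\qedhere
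\]
\end{proof}

By \eqref{eq:unitary}, $U_H$ is a surjective isometry of $H\otimes\A$ for the inner product given by $\varphi$. It extends to a unitary with entries $u_{\xi,\eta}\in L^\infty(\GG)$. By the formula for $\Delta$, this is a unitary corepresentation on the completion of $H$. We denote it by $U_H$ as well.

\begin{proposition}\label{prop:action}
The formula $\alpha(w)=\sum_xx\otimes u_{x,w}$ defines a $\partial$-preserving right coaction $\alpha:M_0\to\mathcal M(M_0\otimes\A)$. It extends to a coaction $M\to M\ovt L^\infty(\GG)$.
\end{proposition}
\begin{proof}
We have $\alpha(w)(1\otimes b)=U_L(w\otimes b)$. So $\alpha$ is injective, and it is multiplicative because $\mult$ intertwines $U_{L\otimes L}$ and $U_L$. By \eqref{eq:sharpL} and the duality of the bases $(x^\sharp)$ and $(x^\flat)$, we get $\alpha(w)^*=\sum_xx^\sharp\otimes u_{x^\flat,w^*}=\alpha(w^*)$. By \eqref{eq:unit}, for large $z$,
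\[
\alpha(z)(w\otimes b)=\sum_x\overline{\partial(x)}\,xw\otimes b=w\otimes b,
\]
so $\alpha$ is nondegenerate. The identity $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ is the formula for $\Delta$. Matrix units are sent to partial isometries, so $\alpha$ extends to a normal unital $*$-homomorphism on $M$. For positive $w\in M_0$, the operators $(\partial(z\,\cdot\,)\otimes\id)\alpha(w)=u_{z,w}$ increase with $z$, and their limit is $\partial(w)1$ by \eqref{eq:unit}. So $\alpha$ preserves $\partial$.
\end{proof}

\subsection{The equivalence of $\CC$ and $\CC(M\curvearrowleft\GG)$}

We begin by rewriting equivariance in terms of intertwiners.

\begin{lemma}\label{lem:equiv}
A unitary corepresentation $X$ on a Hilbert-$M$-bimodule $\HH$ is $\alpha$-equivariant if and only if
\[
X(\phi_L\otimes1)=(\phi_L\otimes1)(U_L)_{13}X_{23}\qquad\text{and}\qquad X(\phi_R\otimes1)=(\phi_R\otimes1)X_{13}(U_L)_{23}.
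\]
In particular, $U_H$ is $\alpha$-equivariant for every covered $H$.
\end{lemma}
\begin{proof}
By normality, \eqref{eq:equiv} need only be checked for $w\in B$. With $w$ inserted in the first leg, the first identity of the lemma reads $X(\lambda(w)\otimes1)=((\lambda\otimes\id)\alpha(w))X$. This is the first half of \eqref{eq:equiv}.

By \eqref{eq:sharpL}, we have $S(u_{x,w})=u_{\mu(w)^*,x^*}$ for all $x,w\in L$. For $x,w\in B$ this gives $S^2(u_{x,w})=(q_w/q_x)u_{x,w}$. So $u_{w,x}^*=S(u_{x,w})=(q_w/q_x)^{1/2}R(u_{x,w})$ by \eqref{eq:R}. Now write the second identity of the lemma as
\[
X^*(\phi_R\otimes1)X_{13}=(\phi_R\otimes1)(U_L)_{23}^*,
\]
and evaluate on $\xi\otimes w\otimes b$ with $\xi\in\HH_0$, $w\in B$ and $b\in\A$. The left side gives $q_w^{1/2}X^*(\rho(w)\otimes1)X(\xi\otimes b)$. The right side gives
\[
\sum_xq_x^{1/2}\rho(x)\xi\otimes u_{w,x}^*b=q_w^{1/2}\big((\rho\otimes R)\alpha(w)\big)(\xi\otimes b).
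\]
So it is equivalent to the second half of \eqref{eq:equiv}. For $X=U_H$, both identities hold by \eqref{eq:Utensor}, because $\phi_L$ and $\phi_R$ are covered and have adjoints.
\end{proof}

\begin{proposition}\label{prop:schur}
Let $K,K'\in\irr$. Let $T:K\to K'$ be a bimodular linear map, not assumed bounded, with $(T\otimes1)U_K=U_{K'}(T\otimes1)$ on $K\otimes\A$. Then $T=0$ if $K\ne K'$, and $T$ is a scalar if $K=K'$.
\end{proposition}
\begin{proof}
The blocks are finite dimensional, so $T$ has an adjoint, and the hypothesis says that $u_{\xi,T\eta}=u_{T^*\xi,\eta}$. Replacing $\eta$ by $x^*\eta y$ gives $\Psi\co\xi{T\eta}=\Psi\co{T^*\xi}\eta$. Since $\Psi$ is injective,
\[
\overline\xi\otimes T\eta=\overline{T^*\xi}\otimes\eta\quad\text{in }\UU\qquad(\xi\in K',\ \eta\in K).
\]
If $K\ne K'$, the two sides lie in different summands of $\UU$, so $T=0$. If $K=K'$, every $\eta$ is an eigenvector of $T$.
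\end{proof}

\begin{proposition}\label{prop:surj}
Let $X$ be a unitary $\alpha$-equivariant corepresentation on a nonzero Hilbert-$M$-bimodule $\HH$. Then there are $N\in\irr$ and a bimodular isometry $N\to\HH$ which intertwines $U_N$ and $X$.
\end{proposition}
\begin{proof}
For covered $H$, call a linear map $T:H\to\HH$ an intertwiner if $X(T\otimes1)=(T\otimes1)U_H$ on $H\otimes\A$. We find a nonzero intertwiner, then a bimodular one, then an isometric one.

\emph{Step 1.} The functionals $\varphi(\,\cdot\,a)$ separate the points of $L^\infty(\GG)$, and the $u_{\eta,\theta}^*$ span $\A$. So we can choose $K\in\irr$, $\theta\in K$ and $\zeta\in\HH$ such that the linear map
\[
T:K\to\HH:\quad T\eta=(\id\otimes\varphi_\eta)(X)\,\zeta,\qquad\text{where }\varphi_\eta=\varphi(\,\cdot\,u_{\eta,\theta}^*),
\]
is nonzero. For $g,b\in\A$, left invariance applied to $g\,u_{\eta,\theta}^*$ gives
\[
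\varphi_\eta(g)\,b=\sum_e(\id\otimes\varphi_e)(\Delta(g))\,u_{\eta,e}^*b .
\]
Only finitely many $u_{\eta,e}^*b$ are nonzero, so by normality this holds for all $g\in L^\infty(\GG)$. Write $X_{\xi,\zeta}=(\langle\,\cdot\,\zeta,\xi\rangle\otimes\id)(X)$ and take $g=X_{\xi,\zeta}$. Since $(\id\otimes\Delta)X=X_{12}X_{13}$, we get
\[
\langle T\eta,\xi\rangle\,b=\sum_eX_{\xi,Te}\,u_{\eta,e}^*b\qquad(\xi\in\HH).
\]
This says that $T\otimes1=X(T\otimes1)U_K^{-1}$ on $K\otimes\A$. So $T$ is an intertwiner.

\emph{Step 2.} Consider the bimodular map
\[
T':L\otimes K\otimes L\to\HH:\quad w\otimes\eta\otimes w'\mapsto w(T\eta)w'.
\]
It is nonzero, because $z(T\eta)z\to T\eta$ as $z$ increases. It is the composition of $1\otimes T\otimes1$ with $\phi_L(1\otimes\phi_R)$. By step 1, the former intertwines $(U_L)_{14}(U_K)_{24}(U_L)_{34}$ with $(U_L)_{14}X_{24}(U_L)_{34}$ on the algebraic tensor product. By lemma \ref{lem:equiv}, the latter intertwines $(U_L)_{14}X_{24}(U_L)_{34}$ with $X$. So $T'$ is an intertwiner. As $L\otimes K\otimes L$ is covered, $T'$ restricts to a nonzero bimodular intertwiner $V:N\to\HH$ on some summand $N\in\irr$.

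\emph{Step 3.} The blocks of $N$ are finite dimensional and have mutually orthogonal images under $V$. So there is a nonzero bimodular map $Q:N\to N$ with $\langle Q\eta,\xi\rangle=\langle V\eta,V\xi\rangle$. Since $X$ and $U_N$ are isometric, we have for $v,v'\in N\otimes\A$
\[
\langle(Q\otimes1)U_Nv,U_Nv'\rangle=\langle X(V\otimes1)v,X(V\otimes1)v'\rangle=\langle(Q\otimes1)v,v'\rangle=\langle U_N(Q\otimes1)v,U_Nv'\rangle .
\]
As $U_N$ maps $N\otimes\A$ onto itself, $Q\otimes1$ commutes with $U_N$. By proposition \ref{prop:schur}, $Q$ is a scalar. So $V$ is a nonzero multiple of an isometry.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Theorem \ref{thm:haar} gives $\GG$, and proposition \ref{prop:action} gives $\alpha$. Point 1 follows from lemma \ref{lem:equiv}, from \eqref{eq:Utensor}, and from the fact that $P$ is covered.

A bounded map between direct sums of corepresentations is an intertwiner if and only if all its components are. So point 2 follows from proposition \ref{prop:schur}.

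For point 3, let $X$ be the given corepresentation. Take a maximal family of bimodular isometric intertwiners $K_n\to\HH$, with $K_n\in\irr$ and with mutually orthogonal ranges. Since all corepresentations involved are unitary, the range projections commute with $X$. So $X$ restricts to a unitary equivariant corepresentation on the orthogonal complement of the ranges. This complement is zero by proposition \ref{prop:surj}, and hence $X\cong\bigoplus_nU_{K_n}$. By lemma \ref{lem:ss}.1, for $i\in I_\omega$ at most $\dim(1_i\HH)$ of the $K_n$ satisfy $K_n=p_\omega K_n$. If $\HH$ is of finite type and finitely supported, the family is therefore finite, and $\bigoplus_nK_n$ is an object of $\CC$.
\end{proof}

\end{document}
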